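\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}\def\OO{\mathbb{O}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}}\def\fg{{\mathfrak g}}\def\fl{{\mathfrak l}}
\def\fq{{\mathfrak q}}\def\fs{{\mathfrak s}}\def\fz{{\mathfrak z}}
\def\fsl{{\mathfrak{sl}}}\def\fso{{\mathfrak{so}}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\ord}{ord}
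\DeclareMathOperator{\df}{def}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\OG}{OG}

\begin{document}

\title{Projective duality for arbitrary theta-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetti and Manivel have written the discriminant of a graded Lie algebra as a product of roots, when the grading has order $2$, $3$ or $5$, corank zero, and a semisimple part of degree zero. We remove these hypotheses. For any cyclically graded semisimple Lie algebra we find all the orbit closures, and indeed all the invariant subvarieties, whose dual is a hypersurface, and we give the equation of this hypersurface. We also describe the dual varieties of higher codimension and give formulas for their degrees.
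\end{abstract}

\maketitle

\section{Introduction}

The hyperplanes tangent to a projective variety $X$ sweep out its dual variety $X^\vee$. When $X^\vee$ is a hypersurface, its equation is the \emph{discriminant} of $X$ and its degree is the \emph{codegree} of $X$. Few discriminants are known explicitly, even for homogeneous varieties \cite{GKZ,Te}. The model case is Tevelev's formula: the discriminant of the adjoint variety of a simple Lie algebra restricts on a Cartan subalgebra to the product of the long roots.

Consider more generally a graded complex semisimple Lie algebra $\fg=\bigoplus_{i\in\ZZ_m}\fg_i$. The connected group $G_0$ with Lie algebra $\fg_0$ acts on $\fg_1$, which is called a $\theta$-representation, and on its dual $\fg_{-1}$. Benedetti and Manivel \cite{BM} proved that the discriminant of the closed orbit in $\PP(\fg_1)$ is again a product of roots on a Cartan subspace, provided that $m\in\{2,3,5\}$, that the $\theta$-corank vanishes, and that $\fg_0$ is semisimple and irreducible on $\fg_1$. The Grassmannians $G(3,9)$ and $G(4,8)$ had been studied before by Holweck and Oeding \cite{HO}. Recently Benedetti, Faenzi and Marchesi \cite{BFM} obtained determinantal expressions for the product over all the reflection hyperplanes, for stable gradings with $\fg_0$ semisimple.

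It is asked in \cite{BM} what remains true for other gradings. The statement has to change. The dual of the closed orbit need not be a hypersurface, as observed in \emph{loc.\ cit.} When it is one, its equation need not be invariant, and may vanish identically on the Cartan subspaces (Section \ref{sec_quiver}). We answer the question for all gradings and all orbits.

Let $\fc\subset\fg_{-1}$ be a Cartan subspace and $\bar\fc\subset\fg_1$ the dual one. Let $W$ be the little Weyl group and $\cA$ its set of reflection hyperplanes in $\fc$. Each $H\in\cA$ is the kernel of a restricted root $\alpha_H$, and we denote by $W_H$ its pointwise stabilizer. Let $n_0\in\fg_{-1}$ be a general nilpotent element commuting with $\fc$; in the setting of \cite{BM} it is zero. The set $G_0(\fc+n_0)$ is dense in $\fg_{-1}$. Finally, let $\Lambda$ be the space of linear forms on $\fg_0$ that vanish on $[\fg_0,\fg_0]$ and on the centralizer of a general element of $\fg_{-1}$. Our main result is as follows.

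\begin{theorem}\label{thm_intro}
Let $\fg$ be any $\ZZ_m$-graded semisimple Lie algebra, and $X\subset\PP(\fg_1)$ the closure of an orbit $G_0[x]$. Then $X^\vee$ is a hypersurface exactly in the following two cases.
\begin{enumerate}
\item Up to conjugation, $x$ belongs to $\bar\fc$ and is not proportional to a restricted root. The discriminant is then invariant, and restricts on $\fc$ to the reduced equation of $\bigcup_{w\in W}w(\ker x)$.
\item The element $x$ belongs to one of
$$N=|\cA/W|+\dim\Lambda$$
nilpotent orbits, constructed in Section \ref{sec_special}. The discriminant is then given by a product of roots,
$$\Delta\big(g(s+n_0)\big)=\chi(g)\prod_{H\in\cA}\alpha_H(s)^{k_H}\qquad (g\in G_0,\ s\in\fc).$$
The $N$ pairs $(\chi,k)$ form the basis of $\Lambda\oplus\CC^{\cA/W}$ dual to the explicit linear forms \eqref{eq_forms}.
\end{enumerate}
If $\fg_0$ is semisimple, the orbits in (2) are in bijection with the $W$-orbits $\cC\subset\cA$, and their discriminants restrict on $\fc$ to $\prod_{H\in\cC}\alpha_H^{|W_H|}$.
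\end{theorem}

The precise statement, in Section \ref{sec_main}, covers all invariant subvarieties. Gradings by $\ZZ$ are included by taking $m$ large. We also describe $X^\vee$ when it is not a hypersurface (Theorem \ref{thm_dual}), and express its degree as a sum of positive terms (Theorem \ref{thm_degree}). When $X^\vee$ meets $\fc$ properly, Tevelev's count of roots becomes a count of root subsystems. For instance $\PP^3\times\OG(5,10)_+$, one of the counterexamples in \cite{BM}, has a dual of codimension two and degree $4\cdot30$, where $30$ counts subsystems of type $D_4$ in $E_8$.

The starting point is the computation of conormal spaces as centralizers, as in \cite{Te,BM}. Instead of computing the dual of a given orbit, we list the invariant hypersurfaces and use reflexivity. This relies on the decomposition into Jordan classes, for which see \cite{BK,CES}. Duality between nilpotent orbits goes back to Pyasetskii \cite{Py} and to Popov and Tevelev \cite{PT}. Reading the weight of a semi-invariant on stabilizers is an idea familiar from \cite{SK,FR}. Here it is combined with the orders of vanishing along the reflection hyperplanes.

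\medskip
\paragraph{\bf Outline of the paper.}
Section \ref{sec_prelim} collects what we need from Vinberg's theory. In Section \ref{sec_cones} we describe the invariant subvarieties and their duals. The main theorem is proved in Section \ref{sec_disc}, and the degree formulas in Section \ref{sec_deg}. Section \ref{sec_ex} contains examples, including the closed orbits for all the gradings of simple Lie algebras with $\fg_0$ semisimple. In Section \ref{sec_polar} the product formula is extended to polar representations of semisimple groups.

\section{Preliminaries on graded Lie algebras}\label{sec_prelim}

\subsection{Invariants}
Let $G$ be the adjoint group of $\fg$ and $\theta$ the automorphism defining the grading. We write $\fz(S)$ for the centralizer of a subset $S\subset\fg$, and $\fz_i(S)=\fz(S)\cap\fg_i$. The Killing form pairs $\fg_1$ with $\fg_{-1}$. For $x\in\fg_{-1}$, the orthogonal of the tangent space $[\fg_0,x]$ is $\fz_1(x)$.

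A \emph{Cartan subspace} $\fc\subset\fg_{-1}$ is a maximal subspace of commuting semisimple elements. Its dimension $r$ is the \emph{rank}, and $W=N_{G_0}(\fc)/Z_{G_0}(\fc)$. We use the following results of Vinberg \cite{Vi,Vi2}.
\begin{itemize}
\item The Jordan components of an element of $\fg_{-1}$ lie in $\fg_{-1}$. All Cartan subspaces are $G_0$-conjugate.
\item The group $W$ is a finite complex reflection group, and restriction is an isomorphism $\CC[\fg_{-1}]^{G_0}\simeq\CC[\fc]^W$. The resulting map $\pi:\fg_{-1}\to\fc/W$ only depends on the semisimple part.
\item The nilpotent cone $\cN=\pi^{-1}(0)$ has pure codimension $r$. Each fiber of $\pi$ is a finite union of orbits.
\item A nilpotent $n\in\fg_{-1}$ lies in an $\fsl_2$-triple $(n,h,f)$ with $h\in\fg_0$, $f\in\fg_1$ and $[h,n]=2n$. In particular nilpotent orbits are stable under dilations.
\end{itemize}
We call $h$ a \emph{characteristic} of $n$, with $h=0$ if $n=0$. The \emph{restricted roots} are the nonzero weights of $\fc$ in $\fg$. Their kernels are exactly the reflection hyperplanes of $W$, by a theorem of de Graaf and L\^e \cite{dGL}; a uniform proof is given in \cite[Theorem 1.1]{AS}.

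\subsection{Flats}
A \emph{flat} is an intersection $F\subset\fc$ of hyperplanes of $\cA$, the case $F=\fc$ being allowed. Let $F^\circ$ be the set of points of $F$ that lie on no smaller flat, so that $\fz(s)=\fz(F)$ for $s\in F^\circ$. We set
$$\fg^F=[\fz(F),\fz(F)].$$
This is a graded semisimple Lie algebra. We denote by $G_0^F\subset G_0$ the connected subgroup with Lie algebra $\fg_0^F$.

The center $\fa$ of $\fz(\fc)$ is the Lie algebra of a $\theta$-stable torus, and $\fa_{-1}=\fc$ by maximality. Let $x\mapsto\bar x$ be the conjugation of $\fa$ with respect to the real span of the cocharacters. It commutes with $\theta$, hence exchanges $\fa_{-1}$ and $\fa_1$.

\begin{lemma}\label{lem_flats}
The space $\bar\fc$ is a Cartan subspace of $\fg_1$. It is dual to $\fc$, and its little Weyl group is $W$ with the contragredient action. For any flat $F$ we have $\fz(\bar F)=\fz(F)$, and dual decompositions
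$$\fz_{-1}(F)=F\oplus\fg^F_{-1},\qquad \fz_1(F)=\bar F\oplus\fg^F_1.$$
Moreover $\fc=F\oplus(\fc\cap\fg^F)$, and $\fc\cap\fg^F$ is a Cartan subspace of $\fg^F_{-1}$ whose centralizer in $\fg^F$ has derived algebra $\fg^\fc$.
\end{lemma}

\begin{proof}
The Killing form is nondegenerate on $\fa$, so $\bar\fc=\fa_1$ is dual to $\fc$. The rank of $\fg_1$ is therefore at least $r$, and equal to $r$ by symmetry. The weights of $\fa$ in $\fg$ are real on cocharacters, whence $\fz(\bar F)=\fz(F)$. In particular $\fc$ and $\bar\fc$ have the same normalizer in $G_0$, namely that of $\fz(\fc)$.

The center of $\fz(F)$ is the subspace of $\fa$ cut out by the weights that vanish on $F$. Its components of degrees $-1$ and $1$ are thus $F$ and $\bar F$. The remaining assertions follow from the orthogonal decomposition of $\fz(F)$ into its center and $\fg^F$, and from the maximality of $\fc$.
\end{proof}

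So $\fg^F$ has rank $r-\dim F$. In particular $\fg^\fc_{-1}$ consists of nilpotent elements, and contains an open $G_0^\fc$-orbit $\cO_0$. We fix $n_0\in\cO_0$ and a characteristic $h_0\in\fg_0^\fc$ of $n_0$.

\section{Invariant cones and their duals}\label{sec_cones}

We work with affine cones, which will be closed and irreducible unless otherwise stated. The dual $Z^\vee\subset V^*$ of a cone $Z\subset V$ is the closure of the union of its conormal spaces at smooth points. Thus $V^\vee=\{0\}$ and $\{0\}^\vee=V^*$. The reflexivity theorem asserts that $Z^{\vee\vee}=Z$ \cite{GKZ}.

\subsection{Invariant cones}
Let $Y\subset\fc$ be a cone, $F$ the smallest flat containing $Y$, and $\cO\subset\fg^F_{-1}$ a nilpotent $G_0^F$-orbit. We set
$$Z(Y,\cO)=\overline{G_0(Y+\cO)}\subset\fg_{-1}.$$
For $Y=F$ this is the closure of a Jordan class \cite{CES}. The codimension of $\cO$ is always taken in $\fg^F_{-1}$.

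\begin{prop}\label{prop_cones}
Every $G_0$-stable cone $Z\subset\fg_{-1}$ is of the form $Z(Y,\cO)$. We have $Z\cap\fc=WY$ and
\begin{equation}\label{eq_codim}
\codim Z=\codim_FY+\codim\cO,\qquad \codim\cO\ge r-\dim F.
\end{equation}
The maximal dimension of an orbit in $Z$ is $\dim Z-\dim Y$.
\end{prop}

\begin{proof}
Any element of $\fg_{-1}$ is conjugate to some $s+n$, with $s\in F^\circ$ for a flat $F$ and $n\in\fg^F_{-1}$ nilpotent. So $Z$ is the union of the finitely many sets $G_0(Y_{F,\cO}+\cO)$, where
$$Y_{F,\cO}=\{s\in F^\circ\mid s+\cO\subset Z\}.$$
Each $Y_{F,\cO}$ is closed in $F^\circ$ and stable under dilations. Since $Z$ is irreducible, we can take for $Y$ the closure of a component of one of them.

As $0\in\overline\cO$ we have $Y\subset Z$. As $\pi(Y)$ is closed we have $\pi(Z)=\pi(Y)$. Hence $Z\cap\fc=WY$. For $s\in F^\circ$ and $n\in\cO$,
\begin{equation}\label{eq_centralizer}
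\fz_1(s+n)=\bar F\oplus\big(\fz_1(n)\cap\fg^F\big),
\end{equation}
so the orbit of $s+n$ has codimension $\dim F+\codim\cO$. The fibers of $\pi$ on the dense subset $G_0((Y\cap F^\circ)+\cO)$ of $Z$ are finite unions of such orbits. This gives the codimension of $Z$ and, by semicontinuity, the last assertion. The inequality holds because the nilpotent cone of $\fg^F_{-1}$ has codimension $r-\dim F$.
\end{proof}

In particular $Z(\fc,\cO_0)=\fg_{-1}$, that is, $G_0(\fc+n_0)$ is dense. By Lemma \ref{lem_flats} the same holds for $G_0^F((\fc\cap\fg^F)+n_0)$ in $\fg^F_{-1}$.

\subsection{Duality}
Let $Y^\vee\subset\bar F$ be the dual of $Y\subset F$, and $\cO^\vee\subset\fg_1^F$ the dual of $\overline\cO\subset\fg^F_{-1}$.

\begin{theorem}\label{thm_dual}
We have $Z(Y,\cO)^\vee=\overline{G_0(Y^\vee+\cO^\vee)}$.
\end{theorem}

\begin{proof}
Let $n\in\cO$. We apply generic smoothness to the dominant equivariant map $G_0\times Y\to Z(Y,\cO)$ sending $(g,s)$ to $g(s+n)$. For general $s\in Y$, the point $s+n$ is smooth, with tangent space $[\fg_0,s+n]+T_sY$. Since $T_sY\subset F$ is orthogonal to $\fg^F$, the conormal space is, by \eqref{eq_centralizer},
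$$\big(\bar F\cap(T_sY)^\perp\big)\oplus\big(\fz_1(n)\cap\fg^F\big).$$
The two summands are the conormal spaces of $Y\subset F$ at $s$ and of $\cO\subset\fg^F_{-1}$ at $n$. We conclude by letting $s$ and $n$ vary and applying $G_0$.
\end{proof}

For nilpotent orbits we get the following description. It extends the one in \cite{PT}, and parallels the description of supports of character sheaves in \cite{LTVX}.

\begin{coro}\label{coro_nilp}
The duals of the nilpotent orbit closures $X=\overline{G_0e}\subset\fg_1$ are the cones $Z(F,\cO)$, where $F$ is a flat and $\cO^\vee$ consists of nilpotent elements. A semisimple element belongs to $X^\vee$ if and only if it commutes with a conjugate of $e$.
\end{coro}

\begin{proof}
The dual of $Z(Y,\cO)$ consists of nilpotent elements if and only if $\cO^\vee$ does and $Y^\vee=0$, which means $Y=F$. It is then the closure of an orbit $G_0e$. This orbit meets $\cO^\vee$, which commutes with $F$, and every semisimple element of $X^\vee$ is conjugate to an element of $F$. Conversely $\fz_{-1}(e)\subset X^\vee$.
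\end{proof}

\section{Discriminants}\label{sec_disc}

\subsection{Invariant hypersurfaces}\label{sec_special}
By \eqref{eq_codim}, a $G_0$-stable cone of codimension one in $\fg_{-1}$ is of one of two kinds:
\begin{itemize}
\item \emph{ordinary}: $Z(Y,\cO_0)$, where $Y\subset\fc$ is a hypersurface not belonging to $\cA$;
\item \emph{special}: $Z(F,\cO)$, where $F\in\cA\cup\{\fc\}$ and $\cO\subset\fg^F_{-1}$ is a nilpotent orbit of codimension one.
\end{itemize}
There are finitely many special hypersurfaces. We list them without repetition as $\cD_j=Z(F_j,\cO_j)$, $1\le j\le N$. Choose $n_j\in\cO_j$, with characteristic $h_j\in\fg_0^{F_j}$. The centralizer of $n_j$ in $\fg_1^{F_j}$ is an $h_j$-stable line $\CC e_j$. By the theory of $\fsl_2$,
$$[h_j,e_j]=\nu_je_j\qquad\text{for an integer }\nu_j\ge0.$$
All these data live in graded Lie algebras of rank zero or one.

\begin{lemma}\label{lem_nilp}
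The element $e_j$ is nilpotent.
\end{lemma}

\begin{proof}
The semisimple part of $e_j$ commutes with $n_j$, so it lies in $\CC e_j$. If $e_j$ is not nilpotent, it is therefore semisimple. Then $\fq=[e_j,\fg^{F_j}]$ is a nonzero graded space, on which $\ad e_j$ is invertible and $\ad n_j$ is nilpotent. The kernel of $\ad n_j$ in $\fq$ is nonzero and graded, and $\ad e_j$ maps it injectively to itself, raising degrees by one. So this kernel has a nonzero element of degree one, which must be a multiple of $e_j$. This contradicts the invertibility of $\ad e_j$ on $\fq$.
\end{proof}

We identify characters of $G_0$ with their differentials, and we view $k\in\CC^{\cA/W}$ as a $W$-invariant function $H\mapsto k_H$ on $\cA$. With the convention $k_\fc=0$, we define linear forms on $\Lambda\oplus\CC^{\cA/W}$ by
\begin{equation}\label{eq_forms}
\lambda_j(\chi,k)=\frac{2k_{F_j}+\chi(h_0-h_j)}{\nu_j+2},\qquad 1\le j\le N.
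\end{equation}

\subsection{The main statement}\label{sec_main}

\begin{theorem}\label{thm_main}
The $G_0$-stable cones $X\subset\fg_1$ whose dual is a hypersurface are the following.
\begin{enumerate}
\item The cones $\overline{G_0Y^\vee}$, where $Y\subset\fc$ is a cone of codimension one not belonging to $\cA$. The discriminant is the invariant whose restriction to $\fc$ is the reduced equation of $WY$.
\item The $N$ distinct nilpotent orbit closures $\overline{G_0e_i}$, with duals $\cD_i$.
\end{enumerate}
The forms $\lambda_1,\ldots,\lambda_N$ are a basis of the dual of $\Lambda\oplus\CC^{\cA/W}$. If $(\chi_i,k_i)_{1\le i\le N}$ is the dual basis, the discriminant $\Delta_i$ of $\overline{G_0e_i}$ is given, up to a constant, by
\begin{equation}\label{eq_product}
\Delta_i\big(g(s+n_0)\big)=\chi_i(g)\prod_{H\in\cA}\alpha_H(s)^{k_{i,H}}\qquad(g\in G_0,\ s\in\fc).
\end{equation}
Its degree is $\frac12\chi_i(h_0)+\sum_{H\in\cA}k_{i,H}$.
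\end{theorem}

\begin{remark}\label{rem_orbits}
In case (1) the general element of $X$ is semisimple, and $X\cap\bar\fc=WY^\vee$. So $\PP(X)$ is an orbit closure if and only if $Y^\vee$ is a line $\CC x$, that is, $Y=\ker x$. This gives assertions (1) and (2) of Theorem \ref{thm_intro}. It also shows that the product formula has reached its natural range: the discriminant of an invariant subvariety is a product of linear forms on $\fc+n_0$ exactly for orbit closures, and a product of roots exactly for nilpotent ones.
\end{remark}

\begin{coro}\label{coro_ss}
Suppose that $\Lambda=0$, for example that $\fg_0$ is semisimple. Then $i\mapsto WF_i$ is a bijection from $\{1,\ldots,N\}$ to $\cA/W$, and
$$\Delta_i|_\fc=\prod_{H\in WF_i}\alpha_H^{|W_H|},\qquad |W_{F_i}|=1+\frac{\nu_i}{2}.$$
\end{coro}

\begin{proof}
The forms $\lambda_j=2k_{F_j}/(\nu_j+2)$ are a basis, which gives the bijection. In the dual basis, $k_i$ equals $1+\nu_i/2$ on $WF_i$ and vanishes elsewhere. Now $\Delta_i$ is an irreducible invariant, and the irreducible element of $\CC[\fc]^W$ that vanishes on $F_i$ is $\prod_{H\in WF_i}\alpha_H^{|W_H|}$.
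\end{proof}

Under the hypotheses of \cite{BM}, each $\fg^H$ is $\fsl_m$ with its Coxeter grading. Then $n_i$ is regular nilpotent in $\fsl_m$, $e_i$ is a root vector and $\nu_i=2m-2$, and we recover their formula.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\cO_0^\vee=0$, Theorem \ref{thm_dual} shows that the dual of an ordinary hypersurface $Z(Y,\cO_0)$ is $\overline{G_0Y^\vee}$. Together with Lemma \ref{lem_nilp}, it shows that $\cD_j^\vee=\overline{G_0e_j}$. The classification follows by reflexivity, and it remains to find the equations.

\medskip
\paragraph{\bf Ordinary hypersurfaces.}
Let $P\in\CC[\fc]^W$ be the irreducible equation of $\pi(Y)$. As $Y\notin\cA$, a general point of $Y$ has trivial stabilizer in $W$. So $P$ is the reduced equation of $WY$ in $\fc$. Extend it to an invariant on $\fg_{-1}$. Each component of $\{P=0\}$ is a stable hypersurface whose intersection with $\fc$ lies in $WY$. It cannot be special, so it is $Z(wY,\cO_0)$ for some $w\in W$. A representative of $w$ preserves $\fg^\fc_{-1}$ and its open orbit, so $Z(wY,\cO_0)=Z(Y,\cO_0)$. Thus $P$ is a power of the equation of $Z(Y,\cO_0)$, and the exponent is one since $P|_\fc$ is reduced.

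\medskip
\paragraph{\bf The product of roots.}
The equation $\Delta_i$ of $\cD_i$ satisfies $\Delta_i(gy)=\chi_i(g)\Delta_i(y)$ for some character $\chi_i$. By Proposition \ref{prop_cones}, if $F_i=\fc$ the orbits in $\cD_i$ have codimension at least $r+1$ in $\fg_{-1}$, and if $F_i\in\cA$ then $\pi(\cD_i)=\pi(F_i)$. For $s\in\fc^\circ$, the orbit of $s+n_0$ has codimension $r$ and lies over $\pi(s)$. So $s+n_0\notin\cD_i$ in both cases.

It follows that \eqref{eq_product} holds for some integers $k_{i,H}\ge0$, and that $\chi_i\in\Lambda$. Any $w\in W$ has a representative fixing $n_0$, since a given representative can be corrected by an element of $G_0^\fc$. Hence $k_i$ is $W$-invariant. We must prove that the pairs $(\chi_i,k_i)$ so defined form a basis dual to $(\lambda_j)$.

\medskip
\paragraph{\bf Orders of vanishing.}
We claim that $\lambda_j(\chi_i,k_i)=\delta_{ij}$. Write $\Delta,\chi,k$ for the data with index $i$, and $F,n,h,e,\nu$ for those with index $j$. Let $v$ span $\fc\cap\fg^F$, so that $v=0$ if $F=\fc$. Choose $u\in\fg^F_{-1}$ with $[h,u]=-\nu u$ and $(u,e)\ne0$. We compare the restrictions of $\Delta$ to the two lines
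$$t\mapsto s+n_0+tv,\qquad t\mapsto s+n+tu,$$
for a general $s\in F$. On the first one, $\Delta$ has order $k_F$ at $t=0$, by \eqref{eq_product}. The point $s+n$ is a smooth point of $\cD_j$, with tangent hyperplane $e^\perp$, and it lies on no other special hypersurface. So on the second line $\Delta$ has order $\delta_{ij}$.

Decompose the polynomial $y\mapsto\Delta(s+y)$ on $\fg^F_{-1}$ into homogeneous components. Let $\psi$ be a nonzero one, of degree $d$. Since $G_0^F$ fixes $s$, it is a semi-invariant of $G_0^F$ of weight $\chi$. The sets $G_0^F(n_0+\CC v)$ and $G_0^F(n+\CC u)$ are dense in $\fg^F_{-1}$, the latter because $[\fg_0^F,n]+\CC u=\fg^F_{-1}$. So the binary forms
$$\psi(\tau n_0+tv),\qquad\psi(\tau n+tu)$$
are nonzero. If $\tau^{d-b}t^b$ occurs in the first form, the action of $h_0$ gives $2(d-b)=\chi(h_0)$. If it occurs in the second one, the action of $h$ gives $2(d-b)-\nu b=\chi(h)$. Hence $\psi(n_0+tv)$ and $\psi(n+tu)$ are nonzero monomials in $t$, of respective degrees
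$$d-\frac{\chi(h_0)}2\qquad\text{and}\qquad\frac{2d-\chi(h)}{\nu+2}.$$
Both degrees increase strictly with $d$. So on both lines the order of $\Delta$ is given by the same component, the one of smallest degree $d$. We get $2k_F=2d-\chi(h_0)$ and $(\nu+2)\delta_{ij}=2d-\chi(h)$, and the claim follows by subtraction.

The action of $h_0$ also gives $\Delta_i(s+\tau^2n_0)=\tau^{\chi_i(h_0)}\Delta_i(s+n_0)$ for all $s\in\fc$. This yields the degree of $\Delta_i$.

\medskip
\paragraph{\bf Counting the special hypersurfaces.}
It remains to show that the $(\chi_i,k_i)$ span $\Lambda\oplus\CC^{\cA/W}$. For a $W$-orbit $\cC\subset\cA$, the invariant extending $\prod_{H\in\cC}\alpha_H^{|W_H|}$ vanishes on no ordinary hypersurface, so it is a monomial in the $\Delta_i$. The span therefore contains $\CC^{\cA/W}$, and it suffices to show that the $\chi_i$ span $\Lambda$.

Let $G'$ be the derived group of $G_0$, and $K\supset G'$ the identity component of $\bigcap_i\ker\chi_i$. The ring $\CC[\fg_{-1}]^{G'}$ is spanned by homogeneous semi-invariants of $G_0$. Their irreducible factors define stable hypersurfaces, so each factor is an invariant or one of the $\Delta_i$. Hence $K$ fixes $\CC[\fg_{-1}]^{G'}$. As $G'$ has no nontrivial character, every rational $G'$-invariant is a quotient of polynomial ones. So $K$ and $G'$ have the same rational invariants, and by Rosenlicht's theorem their general orbits have the same dimension. Thus $\Lie K\subset[\fg_0,\fg_0]+\fz_0(y)$ for general $y\in\fg_{-1}$. Taking annihilators, $\Lambda$ is contained in the span of the $\chi_i$.
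\end{proof}

\section{Degrees in higher codimension}\label{sec_deg}

The degree of a cone is that of its projectivization, with $\deg\{0\}=1$. We will reduce the degree of any dual variety to degrees of nilpotent orbit closures, which are given by a standard formula.

Indeed, let $n\in\fg_{-1}$ be nilpotent with characteristic $h$. Let $U\subset\fg_{-1}$ be the sum of the eigenspaces of $h$ with eigenvalue at least $2$, and $P\subset G_0$ the parabolic subgroup defined by $h$. By the theory of $\fsl_2$-triples, $Pn$ is dense in $U$ and $P$ contains the stabilizer of $n$. So $G_0\times_PU\to\overline{G_0n}$ is birational. By the localization formula, $\deg\overline{G_0n}$ is the constant term of the polynomial
$$\sum_{w\in W_0/W_h}w\left(\frac{\prod_{\mu(h)<2}(1+\mu)}{\prod_{\beta(h)<0}\beta}\right).$$
Here $\mu$ runs over the weights of $\fg_{-1}$ with multiplicities and $\beta$ over the roots of $\fg_0$, for a Cartan subalgebra of $\fg_0$ containing $h$. The group $W_h$ is the stabilizer of $h$ in the Weyl group $W_0$ of $\fg_0$.

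\subsection{Counting flats}
Let $X\subset\fg_1$ be a nilpotent orbit closure and write $X^\vee=Z(F,\cO)$. By \eqref{eq_codim} we have $\codim X^\vee\ge\codim_\fc F$. Equality means that $X^\vee$ meets $\fc$ properly, and Tevelev's formula then takes the following form.

\begin{prop}\label{prop_proper}
Suppose that $\codim X^\vee=\codim_\fc F$. Let $\kappa$ be the sum of the degrees of the nilpotent orbit closures $\overline{\cO'}\subset\fg^F_{-1}$ such that $Z(F,\cO')=X^\vee$. Then, as cycles,
$$X^\vee\cdot\fc=\kappa\sum_{F'\in WF}[F'].$$
In particular $\deg X^\vee$ is $\kappa$ times the number of flats conjugate to $F$.
\end{prop}

\begin{proof}
By $W$-invariance it suffices to compute the multiplicity of $F$. Let $s\in F^\circ$. Since $\fg_{-1}=[\fg_0,s]\oplus\fz_{-1}(F)$, the action map $G_0\times\fz_{-1}(F)\to\fg_{-1}$ is smooth at $(1,s)$. So near $s$ the intersection $X^\vee\cap\fz_{-1}(F)$ is reduced, of pure codimension $r-\dim F$ in $\fz_{-1}(F)$.

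Let $s'+y$ be a point of this intersection close to $s$, with $s'\in F$ and $y\in\fg^F_{-1}$. The semisimple part of $y$ is $G_0^F$-conjugate to some $v\in\fc\cap\fg^F$, which is small because its invariants are. Then $s'+v$ lies in $X^\vee\cap\fc$, which coincides with $F$ near $s$. So $v=0$ and $y$ is nilpotent.

Comparing codimensions, $X^\vee\cap\fz_{-1}(F)$ coincides near $s$ with $F\times C$, where $C$ is a union of components of the nilpotent cone of $\fg^F_{-1}$. By \eqref{eq_codim} these are the $\overline{\cO'}$ of the statement. The multiplicity of $F$ is thus the intersection multiplicity of $C$ with $\fc\cap\fg^F$. This linear space has complementary dimension and meets $C$ only at the origin, so the multiplicity is $\deg C=\kappa$.
\end{proof}

\subsection{The general formula}
For a nilpotent orbit $\cO'\subset\fg_{-1}$, choose a triple $(n',h',f')$ with $n'\in\cO'$, and let $S_{\cO'}=n'+\fz_{-1}(f')$ be the Slodowy slice. We combine the degeneration of orbits of Borho and Kraft \cite{BK} with the use of these slices, as in the study of sheets \cite{Ka,BH}.

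\begin{theorem}\label{thm_degree}
Let $Z=Z(Y,\cO)$, let $n\in\cO$, and let $z=s+n$ with $s\in Y$ general. Let $\gamma$ be the number of $s'\in Y$ such that $s'+n\in G_0z$. Then
$$\deg Z=\frac{\deg Y}{\gamma}\sum_{\cO'}\big|S_{\cO'}\cap G_0z\big|\,\deg\overline{\cO'},$$
where $\cO'$ runs over the nilpotent orbits in $\fg_{-1}$ of the same dimension as $G_0z$. The sets $S_{\cO'}\cap G_0z$ are finite.
\end{theorem}

\begin{proof}
Let $\ell=\dim Y$ and $d=\dim G_0z=\dim Z-\ell$. Choose homogeneous invariants $p_1,\ldots,p_\ell$ with no common zero on $Y\setminus\{0\}$, and let $a$ be the product of their degrees. The zero set of $p=(p_1,\ldots,p_\ell)$ in $Z$ is $Z\cap\cN$. It is a finite union of orbits of dimension at most $d$, so it has pure dimension $d$. By B\'ezout's theorem
$$a\deg Z=\sum_{\cO'}\mu_{\cO'}\deg\overline{\cO'},$$
where $\mu_{\cO'}$ is the intersection multiplicity along $\cO'$, and is zero if $\cO'\not\subset Z$.

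Fix $\cO'$ and let $S=S_{\cO'}$. The action $t\cdot y=t^2\Ad(t^{-h'})y$ of $\CC^*$ contracts $S$ to $n'$ and preserves $Z$. In particular $Z\cap S$ is empty if $\cO'\not\subset Z$, so we may suppose that $\cO'\subset Z$. The map $G_0\times S\to\fg_{-1}$ is smooth at $(1,n')$, hence everywhere by contraction and equivariance. As $S$ has codimension $d$, it follows that $Z\cap S$ is reduced of pure dimension $\ell$, and that $Z\cap\cN\cap S$ is finite, hence equal to $\{n'\}$. The $p_i$ have positive weights, so $p:Z\cap S\to\CC^\ell$ is finite. Its degree is the intersection multiplicity at $n'$, which by smoothness equals $\mu_{\cO'}$.

We now count a general fiber. The complement of $G_0((Y\cap F^\circ)+n)$ in $Z$ lies in a proper closed stable subset, which meets $S$ in dimension less than $\ell$ and can be ignored. A general fiber of $p$ on $Y$ has $a\deg Y$ points $s'$, and the corresponding elements $s'+n$ fall into $a\deg Y/\gamma$ orbits. By constructibility each of these orbits meets $S$ in $|S\cap G_0z|$ points. So $\mu_{\cO'}=|S\cap G_0z|\,a\deg Y/\gamma$, and the formula follows.
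\end{proof}

\section{Explicit examples}\label{sec_ex}

In the first three subsections $\fg$ is simple, $\theta$ has order $m\ge2$ and $\fg_0$ is semisimple. Then $\fg_1$ is irreducible, and $X$ denotes the closed orbit in $\PP(\fg_1)$.

\subsection{Involutions}
For $m=2$ the restricted roots form an irreducible root system $\Sigma$, possibly nonreduced, with Weyl group $W$. We use the standard structure theory of symmetric spaces \cite{He}. Let $\fg_{(\alpha)}$ be the weight space of $\alpha\in\fc^*$, and $m_\alpha$ its dimension.

\begin{prop}
Let $\alpha\in\Sigma$ have maximal length. Then $X^\vee$ has codimension $1+\frac12m_{\alpha/2}$. So it is a hypersurface if and only if $\Sigma$ is reduced, and its equation on $\fc$ is then the product of the long roots of $\Sigma$.
\end{prop}

\begin{proof}
The subalgebra $\fb$ generated by $\fg_{(\pm\alpha)}$ is $\fso_{k+1}$, where $k=m_\alpha+1$, with $\fb_0=\fso_k$ and $\fb_1=\CC^k$. The coroot $\alpha^\vee\in\fc$ is the semisimple element of a triple spanning a $\theta$-stable subalgebra $\fs\simeq\fsl_2$ of $\fb$. Let $e\ne0$ be nilpotent in $\fs_1$, with characteristic $h\in\fs_0$. Then $h$ is conjugate to $\alpha^\vee$ in $\fs$. Since $\alpha$ has maximal length, the top eigenvalue of $\ad h$ is $2$, and its eigenspace lies in $\fb$. In $\fb_1$ this eigenspace is just $\CC e$, as otherwise the eigenvalue $4$ would occur in $\fb_0=\wedge^2\fb_1$. So $e$ is a highest weight vector, both for $G_0$ and for $G_0^H$, where $H=\ker\alpha$.

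By the classification in rank one, $G_0^H$ acts on $\fg_1^H$ as one of
$$(\SO_k,\CC^k),\quad(\GL_l,\CC^l\oplus\CC^{l*}),\quad(\Sp_2\times\Sp_{2l},\CC^2\otimes\CC^{2l}),\quad(\Spin_9,\CC^{16}),$$
with $m_{\alpha/2}=0$, $2l-2$, $4l-4$, $8$ respectively. The dual of $\overline{G_0^He}$ is then the isotropic cone (an isotropic line if $k=2$), one of the two summands, the cone of matrices of rank at most one, or the cone of pure spinors. It is a nilpotent orbit closure $\overline\cO$, of codimension $1$, $l$, $2l-1$, $5$ respectively. By Theorem \ref{thm_dual} the cone over $X^\vee$ is $Z(H,\cO)$. We conclude by \eqref{eq_codim} and Corollary \ref{coro_ss}.
\end{proof}

For the product of quadrics $\QQ^{a-2}\times\QQ^{b-2}$ with $3\le a\le b$, the system $\Sigma$ has type $B_a$ or $D_a$. So the discriminant is $\prod_{i<j}(x_i^2-x_j^2)^2$ on $\fc$, and
$$\deg(\QQ^{a-2}\times\QQ^{b-2})^\vee=4\binom a2,$$
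as expected in \cite{BM}; compare the stabilization of codegrees in \cite{OSV}. Similarly the symplectic Grassmannian $IG(2,2n)$ has codegree $n(n-1)$, the number of roots of $A_{n-1}$.

\subsection{Gradings of higher order}
The gradings with $m\ge3$ and their little Weyl groups are listed in \cite{Vi}. Five of them are treated in \cite{BM}.

\begin{prop}
For the other gradings with $m\ge3$, the dual of $X$ is a hypersurface exactly in the cases of Table \ref{tab}. Its equation on $\fc$ is $\prod_{H\in\cC}\alpha_H^{|W_H|}$ for the class $\cC$ indicated there, which in the first row consists of the coordinate hyperplanes.
\end{prop}

\begin{table}[ht]
\centering
\caption{Closed orbits with $m\ge3$ and their codegrees. Exceptional reflection groups are given by their Shephard--Todd number.}\label{tab}
\begin{tabular}{c|c|c|c|c|c|c}
Type & $m$ & $X$ & $W$ & $|\cC|$ & $|W_H|$ & $\deg X^\vee$\\
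\hline
$A^{(2)}_{a+2q-1}$, $a>2q$ & $4$ & $\QQ^{a-2}\times\PP^{2q-1}$ & $G(4,1,q)$ & $q$ & $4$ & $4q$\\
$E_7^{(1)}$ & $3$ & $\PP^2\times G(2,6)$ & No.~26 & $12$ & $3$ & $36$\\
$E_8^{(1)}$ & $3$ & $\PP^2\times\OO\PP^2$ & No.~26 & $12$ & $3$ & $36$\\
$E_6^{(2)}$ & $4$ & $\PP^1\times v_2(\PP^3)$ & No.~8 & $6$ & $4$ & $24$\\
$E_7^{(1)}$ & $4$ & $\PP^1\times\PP^3\times\PP^3$ & No.~8 & $6$ & $4$ & $24$\\
$E_8^{(1)}$ & $4$ & $\PP^1\times G(2,8)$ & No.~8 & $6$ & $4$ & $24$\\
$E_6^{(2)}$ & $4$ & $\PP^1\times\QQ^6$ & $\ZZ_4$ & $1$ & $4$ & $4$\\
$E_6^{(2)}$ & $6$ & $\PP^2\times\PP^2$ & $\ZZ_3$ & $1$ & $3$ & $3$\\
$D_4^{(3)}$ & $3$ & $\QQ^5$ & $\ZZ_2$ & $1$ & $2$ & $2$\\
$D_4^{(3)}$ & $6$ & $\PP^1\times\PP^1$ & $\ZZ_2$ & $1$ & $2$ & $2$
\end{tabular}
\end{table}

\begin{proof}
The closed orbits that appear neither in \cite{BM} nor in the table are projective spaces, the products $\QQ^{a-2}\times\PP^{2q-1}$ with $3\le a\le2q$, and
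$$\PP^1\times\PP^3,\qquad\PP^1\times\PP^2\times\PP^5,\qquad\PP^3\times\OG(5,10)_+.$$
Let $\df X=\codim X^\vee-1$. The product theorem of \cite{WZ} states that
$$\df(X_1\times X_2)=\max(0,\ \df X_1-\dim X_2,\ \df X_2-\dim X_1).$$
We have $\df\PP^n=n$ and $\df\OG(5,10)_+=4$, and the other factors above have defect zero \cite{KM}. This gives the first assertion. By Corollary \ref{coro_ss} it remains to identify $\cC$, and only the first three rows can have more than one class.

In the first row, a point of $X^\vee$ is a map $\CC^{2q}\to\CC^a$ for which the pulled back quadratic form is degenerate. On $\fc$ the determinant of this form is $\prod x_i^4$, so $\cC$ consists of the coordinate hyperplanes.

In the next two rows, the grading is defined by the center of a subgroup $\SL_3\subset E_6\subset E_7\subset E_8$. The three graded algebras have rank three, so they share a Cartan subspace, and $X$ contains the closed orbit $\PP^2\times\PP^2\times\PP^2$ for $\fe_6$. The dual of the latter meets $\fc$ in twelve hyperplanes \cite{BM}. By the last assertion of Corollary \ref{coro_nilp}, these hyperplanes belong to $\cC$. So $\cC$ is not the other class, which has nine elements.
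\end{proof}

The tables in the arXiv version of \cite{BM} attach $\PP^1\times\OG(3,7)=\PP^1\times\QQ^6$ to the split involution of $F_4$. The closed orbit in that case, of codegree $24$, is $\PP^1\times LG(3,6)$.

\subsection{A dual variety of codimension two}
The variety $X=\PP^3\times\OG(5,10)_+$ comes from a grading of $\fe_8$ with $m=r=4$. The group $W$ is No.~31, with a single class of $60$ reflections, all of order two. By Corollary \ref{coro_ss} there is exactly one nilpotent orbit closure whose dual is a hypersurface. It has codegree $120$, and it is not $X$. The dual of $X$ is governed by flats of codimension two.

\begin{prop}
The cone over $X^\vee$ has codimension two, and cuts on $\fc$ four times the sum of the $30$ flats $F$ with $\fg^F$ of type $D_4$. In particular $\deg X^\vee=120$.
\end{prop}

\begin{proof}
Here $\fc\oplus\bar\fc$ is a Cartan subalgebra, on which $\theta^2=-1$. Normalize the roots by $(\alpha,\alpha)=2$. Each root $\alpha$ is orthogonal to $\theta\alpha$, and there are $12$ roots $\beta$ with $(\beta,\alpha)=(\beta,\theta\alpha)=1$. The roots $\alpha,\theta\alpha,\beta,\theta\beta$ then generate a $\theta$-stable subsystem of type $D_4$, and each such subsystem contains $24\cdot4$ pairs $(\alpha,\beta)$. So there are $240\cdot12/96=30$ such subsystems. They correspond to the flats $F$ with $\fg^F\simeq\fso_8$, which have codimension two.

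For such a flat $\dim\fg_0^F=24/4=6$. By Kac's classification (see \cite{Vi}), the grading of $\fg^F$ is then the one defined by the four extremal nodes of $D_4^{(1)}$. So $\fg^F_{\pm1}$ is a sum of four planes, acted on by $\SL_2$ and by the torus of rescalings with product one. As in \cite[Proposition 6.1]{BM}, an adjoint variety meets the projectivized part of degree one in a union of closed orbits. It follows that $X$ is cut out on $\PP(\fg_1)$ by the adjoint variety of $\fe_8$, and that the cone over $X$ meets $\fg_1^F$ in the four planes.

The duals of these planes are the four subspaces of $\fg^F_{-1}$ where one component vanishes. They are nilpotent, since a homogeneous invariant has the same degree in the four components. By Theorem \ref{thm_dual}, they are exactly the orbit closures $\overline{\cO'}$ for which $Z(F,\cO')$ is the cone over $X^\vee$. This holds for each of the $30$ flats, which therefore form one $W$-orbit. Proposition \ref{prop_proper} applies with $\kappa=4$.
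\end{proof}

\subsection{A discriminant vanishing on the Cartan subspace}\label{sec_quiver}
Let $\fg=\fsl(V_0\oplus V_1\oplus V_2)$, where the summands have bases $(z)$, $(a_1,a_2)$ and $(b_1,b_2)$. We grade $\fg$ by $\ZZ_3$ so that $\fg_{-1}$ consists of the triples
$$V_0\xrightarrow{\ u\ }V_1\xrightarrow{\ A\ }V_2\xrightarrow{\ v\ }V_0.$$
The line $\fc$ is spanned by the cycle $z\mapsto a_1\mapsto b_1\mapsto z$, and $n_0$ is the map $a_2\mapsto b_2$. The space $\Lambda$ is spanned by $\chi=\tr_{V_2}-\tr_{V_1}$, and $\chi(h_0)=2$. So $N=2$.

The first special hypersurface has $F_1=\fc$, $n_1=0$ and $\nu_1=0$. The second one has $F_2=0$, with $n_2$ the Jordan block $a_2\mapsto b_2\mapsto z\mapsto a_1\mapsto b_1$. Then $e_2=n_2^2$, $\nu_2=4$ and $\chi(h_2)=4$. Therefore
$$\lambda_1(t\chi,k)=t,\qquad\lambda_2(t\chi,k)=\frac{k-t}3,$$
and the dual basis is $(\chi,1)$, $(0,3)$. The theorem predicts degrees $2$ and $3$, and indeed $\Delta_1=\det A$ and $\Delta_2=vAu$. The first one is the discriminant of a closed orbit $\PP^1\times\PP^1$. It vanishes on $\fc$, so the shift by $n_0$ cannot be avoided.

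\section{Polar representations, and perspectives}\label{sec_polar}

\subsection{Polar representations}
Let $V$ be a representation of a connected reductive group $L$, with Lie algebra $\fl$. It is \emph{polar} if, for some $v$ with closed orbit, the space $\fc=\{x\mid\fl x\subset\fl v\}$ has the dimension of $V/\!/L$. Dadok and Kac \cite[Section 2]{DK} proved the following facts. Restriction identifies $\CC[V]^L$ with $\CC[\fc]^W$, where $W=N_L(\fc)/Z_L(\fc)$ is finite. There is a Hermitian product, invariant under a maximal compact subgroup, for which each vector of $\fc$ has minimal length in its orbit. For general $s\in\fc$ one has $\fl s=\fl\fc$, and an orthogonal decomposition $V=\fc\oplus\fl\fc\oplus U$, where the stabilizer of $s$ acts on $U$ without nonconstant invariants.

\begin{theorem}
Suppose that $V$ is polar and $L$ is semisimple. Let $X$ be an $L$-stable cone in the null cone of $V^*$, for example the cone of highest weight vectors if $V$ is irreducible and nontrivial. If $X^\vee$ is a hypersurface, its equation restricts on $\fc$ to $\prod_{H\in\cC}\alpha_H^{|W_H|}$. Here $\cC$ is a $W$-orbit of reflection hyperplanes and $\alpha_H$ is an equation of $H$.
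\end{theorem}

\begin{proof}
The equation $\Delta$ is invariant and generates a prime ideal of $\CC[\fc]^W$. So its zero set in $\fc$ is $WY$ for an irreducible hypersurface $Y$, and it vanishes along $Y$ with multiplicity the order of the pointwise stabilizer of $Y$. It suffices to show that this multiplicity is not one.

For general $s\in\fc$, the differential $d\Delta_s$ kills $\fl s=\fl\fc$. It also kills $U$, being invariant under the stabilizer of $s$. By continuity this holds for all $s\in\fc$, so $d\Delta_s=\langle\,\cdot\,,s'\rangle$ for some $s'\in\fc$. The antilinear isometry $V\to V^*$ commutes with the compact group, so $d\Delta_s$ has minimal length in its orbit. This orbit is then closed, by the Kempf--Ness theorem \cite{KN}. On the other hand, for $s\in Y$ the vector $d\Delta_s$ lies in $X$, hence in the null cone. So $d\Delta_s=0$ along $Y$, and the multiplicity is at least two.
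\end{proof}

\subsection{Perspectives}
In codimension one, the equations are determined by the $\fsl_2$-triples of the nilpotent orbits of codimension one, in graded Lie algebras of rank at most one. In higher codimension our answer is less explicit. We have no closed expression for the integers $|S_{\cO'}\cap G_0z|$ of Theorem \ref{thm_degree}, and we do not give generators for the ideal of $X^\vee$. These integers are the multiplicities in a graded analogue of the induction of nilpotent orbits, and it would be interesting to compute them from the root system.

\end{document}
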